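\documentclass[a4paper, reqno, 12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremM}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dv}{\mathrm{d}_{v}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\tD}{\tilde{\mathrm{D}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\g}{\mathfrak{g}}
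\newcommand{\Alg}{\mathsf{A}}
\newcommand{\Pf}{\mathsf{P}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\Diffloc}{\operatorname{Diff}_{\mathrm{loc}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title{Relative algebroids as quotients of Pfaffian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smilde showed that a Pfaffian fibration has an underlying relative algebroid with the same prolongations and local solutions. We prove a converse and determine its cost. Relative algebroids of rank $n$ form a category equivalent to that of diffeomorphism-covariant Pfaffian fibrations over an $n$-manifold, and the equivalence respects prolongations and global solutions. Locally, the diffeomorphisms can be replaced by a pseudogroup that depends on $n$ functions of $n-1$ variables. If one only asks for a Pfaffian fibration that covers a formally integrable algebroid, a single function of $n-1$ variables is enough. Both counts are optimal. For the second we find the exact minimum at every order of prolongation and for every dimension of the isotropy.
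\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This article shows that relative algebroids are the same thing as Pfaffian fibrations modulo diffeomorphisms, and computes how much redundancy is unavoidable when a relative algebroid is written as a PDE.

Pfaffian fibrations \cite{CCS, Salazar} describe a PDE intrinsically, by a distribution on the total space of a submersion. Relative algebroids \cite{FS, Notes} grew out of Bryant's treatment of Cartan's realization problem \cite{Bryant}. They describe structure equations with free derivatives, and include both PDEs and Lie algebroids.

Smilde \cite[Theorem 1]{Smilde} associated a relative algebroid $\Alg(P)$ to every Pfaffian fibration $P$, and proved that the two have the same prolongations and germs of solutions. This extends a theorem of Fernandes and Smilde on PDEs \cite{FS}. The correspondence goes in one direction only. The anchor of $\Alg(P)$ is injective, so no algebroid with isotropy arises this way, and isotropy is present as soon as one of the structures being classified has a continuous symmetry. We complete the correspondence in two ways:
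\begin{enumerate}
\item Every relative algebroid is canonically the quotient of a Pfaffian fibration with the same formal theory and the same solutions. This gives an equivalence of categories, with no integrability or regularity hypothesis.
\item We construct much smaller Pfaffian fibrations that cover a given algebroid locally, and prove that in general no smaller ones exist.
\end{enumerate}

\subsection*{Overview of the article}
All algebroids have rank $n\geq 1$, and all morphisms between them are fiberwise isomorphisms. We write $B^{(k)}\to M^{(k)}$ for the prolongations of $B\to M$. Section \ref{sec:prelim} fixes the conventions. Section \ref{sec:extensions} explains how to adjoin unknown functions to an algebroid without creating obstructions; all our constructions are instances of this.

\subsubsection*{From relative algebroids to Pfaffian fibrations}
Section \ref{sec:equivalence} concerns \textbf{covariant} Pfaffian fibrations over a manifold $X$. These carry a free and proper action of the groupoid $J^2\Diffloc(X)$ that is compatible with the distribution (Definition \ref{def:covariant}).

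\begin{theoremM}[Theorem \ref{thm:equivalence}]\label{M1}
Let $X$ be an $n$-manifold. The functor $\Alg$, from Pfaffian fibrations over $X$ to relative algebroids of rank $n$, has a right adjoint $\Pf_X$. For every relative algebroid $B\to M$, with $P=\Pf_X(B)$:
\begin{enumerate}
\item $P$ is $k$-integrable if and only if $B$ is, and then $M^{(k)}$ is the quotient of $P^{(k)}$ by a free and proper action of $J^{k+2}\Diffloc(X)$.
\item For every open $U\subseteq X$, the holonomic sections of $P$ over $U$ are in bijection with the realizations $TU\to B$.
\end{enumerate}
Moreover, $\Pf_X$ is an equivalence between relative algebroids of rank $n$ and covariant Pfaffian fibrations over $X$.
\end{theoremM}

\subsubsection*{Presentations}
The fibers of $P^{(k)}\to M^{(k)}$ in Theorem \ref{M1} are as large as the jets of $n$ functions of $n$ variables. In Sections \ref{sec:presentations} and \ref{sec:lower} we ask how small they can be made. Let $B$ be formally integrable and $m\in M^{(\infty)}$. A \textbf{presentation} of $B$ at $m$ is a formally integrable Pfaffian fibration $P$ with a morphism $\Alg(P)\to B^{(l)}$, for some $l$, that induces submersions $P^{(k)}\to M^{(k+l)}$ and has a formal solution above $m$. We measure it by the \textbf{gauge dimensions}
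\[
g_k=\dim P^{(k)}-\dim M^{(k+l)}.
\]
The test case is the universal algebroid $\UU$ of \cite{FS}, whose realizations are all coframes in dimension $n$.

\begin{theoremM}[Theorems \ref{thm:upper} and \ref{thm:lower}]\label{M2}
Let $B$ be formally integrable, and let $s$ be the dimension of its isotropy at $m\in M^{(\infty)}$. Put
\[
\gamma_k(n,s)=\binom{k+n+2}{k+3}-\binom{k+n-s+2}{k+3}.
\]
\begin{enumerate}
\item $B$ has a presentation at $m$ with $g_k=\gamma_k(n,s)$ for all $k$, to which all nearby germs of realizations lift.
\item If $B=\UU$, every presentation at $m$ has $g_k\geq\gamma_k(n,s)$ for all $k$.
\end{enumerate}
\end{theoremM}

Here $\gamma_k(n,0)=0$, while $\gamma_k(n,s)\sim k^{n-1}/(n-1)!$ for $s\geq1$. So in the presence of isotropy the optimal redundancy is one function of $n-1$ variables.

\subsubsection*{Quotients by pseudogroups}
A presentation is \textbf{homogeneous} if its symmetries are infinitesimally transitive on the fibers of $P^{(k)}\to M^{(k+l)}$. This is what happens when the algebroid is the quotient of $P$ by a Lie pseudogroup. The answer then changes to $n$ functions of $n-1$ variables.

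\begin{theoremM}[Theorems \ref{thm:axial} and \ref{thm:lowerhom}]\label{M3}
Let $\Gamma$ be the pseudogroup of local diffeomorphisms of $\RR^n$ that preserve $\partial_1$.
\begin{enumerate}
\item Locally, every relative algebroid $B$ is the quotient by $\Gamma$ of a Pfaffian fibration that is $k$-integrable exactly when $B$ is. For formally integrable $B$ this is a homogeneous presentation with $g_k=n\binom{k+n+1}{k+2}$.
\item Every homogeneous presentation of $\UU$ at the flat coframe has $g_k\geq n\binom{k+n+1}{k+2}$ for all large $k$. This holds for all $k$ unless $\liminf g_k/k^n>0$.
\end{enumerate}
\end{theoremM}

\subsubsection*{Appendix}
Appendix \ref{app} contains the algebra of differential operators used for the lower bounds.

\subsubsection*{Earlier work}
Turning structure equations into a differential system on a frame bundle is Cartan's device for proving analytic existence theorems; see \cite[Theorems 2 and 3]{Bryant}. The local model of $\Pf_X(B)$ is a prolonged form of that system. The reading of $M^{(\infty)}$ as formal solutions modulo formal diffeomorphisms appears in \cite[Section 1.3]{Notes}, and quotients of PDEs are proposed as a source of relative algebroids in \cite{Smilde, Notes}. The torsion argument in Proposition \ref{prop:prolong} is Goldschmidt's \cite{Goldschmidt}. Presentations are a form of differential covering (see \cite{KV}). Theorem \ref{M3}(1) uses the axial gauge of field theory, where it is familiar that the usual gauge conditions leave functions of $n-1$ variables undetermined (see \cite[Section 2.1.1]{Fiorucci}). We are not aware of an earlier statement of the equivalence in Theorem \ref{M1}, of Theorem \ref{M2}, or of the lower bound in Theorem \ref{M3}.

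\subsection*{Applications}
Theorem \ref{M2}(1) with $s=0$ identifies the image of Smilde's construction, locally and up to prolongation. Some $B^{(l)}$ is of the form $\Alg(P)$ near $m$ if and only if the isotropy at $m$ vanishes.

Theorem \ref{M2}(2) shows that one form of Lie's third theorem fails for relative Lie algebroids. A Lie algebroid has a presentation with $g_k=n$: take a local integration near a unit, with the distribution tangent to the source fibers and the Maurer--Cartan form. This is the mechanism by which finite-type realization problems are solved in \cite{FStr}. For $n\geq2$, by contrast, $\UU$ has no presentation with bounded $g_k$ at any point with nonzero isotropy.

We leave two finer questions on homogeneous presentations open. One is their minimal size at other points of $\UU$ with nonzero isotropy. The other is whether the bound in Theorem \ref{M3}(2) holds for small $k$ when $g_k$ grows like $k^n$.

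\section{Pfaffian fibrations and relative algebroids}\label{sec:prelim}

We recall what we need from \cite{FS, Smilde}. Manifolds are smooth, nonempty and of pure dimension, and $V=\RR^n$.

\subsection{Relative algebroids}
Let $B$ be a vector bundle over a foliated manifold $(M,\FF)$, with a flat $\FF$-connection $\onabla$. A local section of $\wedge^\bullet B^*$ is a \textbf{flat form} if it is $\onabla$-parallel. The flat forms of degree zero are the basic functions. A \textbf{relative algebroid} structure is a degree one derivation $\D$ from the sheaf of flat forms to the sheaf of all forms. A \textbf{morphism} $\Phi\colon B'\to B$ is a fiberwise invertible bundle map such that $\Phi^*$ preserves flat forms and $\D'\Phi^*=\Phi^*\D$. A tangent bundle $(TR,\d)$ is an algebroid relative to the zero foliation, and a \textbf{realization} of $B$ is a morphism $TR\to B$.

A \textbf{chart} consists of foliated coordinates $(a,b)$ on a cube in $M$, with $a$ basic and $b$ along the leaves, and a flat coframe $\theta=(\theta^1,\dots,\theta^n)$. We use the dual frame $(e_i)$ to identify the fibers of $B$ with $V$. On a chart, $\D$ is determined by $\D a$ and $\D\theta$, which can be prescribed freely. The conditions for a map into $B$ to be a morphism need only be checked on $a$ and $\theta$.

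\subsection{Prolongation}
A \textbf{pointwise extension} of $\D$ at $m\in M$ is a degree one derivation $\Delta$, from all forms to $\wedge^{\bullet}B_m^*$, that agrees with $\D$ at $m$ on flat forms. In a chart it is given by an arbitrary value of $\Delta b$. The composite $\Delta\circ\D$ is a pointwise derivation of degree two on flat forms, and $\Delta$ is a \textbf{completion} if $\Delta\circ\D=0$.

The completions at $m$ form an affine space $M^{(1)}_m$, possibly empty. We call $B$ \textbf{1-integrable} if these spaces are nonempty and of constant dimension, so that $M^{(1)}\to M$ is an affine bundle. The \textbf{prolongation} $B^{(1)}$ is then the pullback of $B$ to $M^{(1)}$. Its flat forms are those locally pulled back from $M$, and $(\D^{(1)}\alpha)_\Delta=\Delta\alpha$. Thus $\D^{(1)}$ extends $\D$ and $\D^{(1)}\D=0$. Iteration defines \textbf{$k$-integrability} and \textbf{formal integrability}, and $M^{(\infty)}=\varprojlim M^{(k)}$.

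We write $\D$ for every $\D^{(k)}$ and suppress pullbacks. Given a coframe, the formula $\D f=\sum_i e_i(f)\theta^i$ defines the \textbf{total derivatives} $e_i$, which send functions on $M^{(k)}$ to functions on $M^{(k+1)}$. A morphism $\Phi$ prolongs by $\Delta\mapsto(\Phi^*)^{-1}\Delta\Phi^*$, and its prolongations commute with the total derivatives for $\theta$ and $\Phi^*\theta$. The projection $B^{(1)}\to B$ is a morphism, whose prolongation is the projection $B^{(2)}\to B^{(1)}$.

\subsection{Pfaffian fibrations}
A \textbf{Pfaffian fibration} $(P,\Cc,\pi)$ over $X$ is a submersion $\pi\colon P\to X$ with a distribution $\Cc$ such that $T\pi(\Cc)=TX$ pointwise and $\Cc^\pi=\Cc\cap\ker T\pi$ is involutive. Sections tangent to $\Cc$ are \textbf{holonomic}. A \textbf{morphism over $X$} is a map that commutes with the projections and sends the first distribution into the second.

The algebroid $\Alg(P)$ is the bundle $\pi^*TX\cong\Cc/\Cc^\pi$ over $(P,\Cc^\pi)$. Forms pulled back from $X$ are flat, and
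\[
\D\pi^*\alpha=\pi^*\d\alpha,\qquad \D f=\d f|_{\Cc}\quad\text{for basic }f.
\]

\begin{theorem}[{\cite[Theorem 1.8]{Smilde}}]\label{thm:smilde}
$P$ is 1-integrable if and only if $\Alg(P)$ is, and then $\Alg(P^{(1)})\cong\Alg(P)^{(1)}$ canonically. Germs of holonomic sections of $P$ correspond to germs of realizations of $\Alg(P)$ modulo diffeomorphism.
\end{theorem}

We use this identification without further comment. The next lemma restates \cite[Proposition 1.7]{Smilde} in terms of morphisms.

\begin{lemma}\label{lem:slice}
The functor $\Alg$ identifies Pfaffian fibrations over $X$ with relative algebroids equipped with a morphism to $TX$, and morphisms over $X$ with algebroid morphisms over $TX$. A morphism $B\to T\RR^n$ is the same as a basic map $y\colon M\to\RR^n$ such that $\D y$ is a flat coframe and $\D\D y=0$.
\end{lemma}

\begin{proof}
The map $\Alg(P)\to TX$ is a morphism by definition. Conversely, a morphism $B\to TX$ covering $\pi$ identifies $B$ with $\pi^*TX$ so that pulled back forms are flat and $\D\pi^*=\pi^*\d$. Applied to functions, this gives $\FF\subseteq\ker T\pi$ and $T\pi\circ\rho=\mathrm{id}$, where the anchor $\rho\colon B\to TM/\FF$ is defined by $\D f=\d f\circ\rho$. Hence $\pi$ is a submersion, and the preimage $\Cc\subseteq TM$ of $\rho(B)$ is a Pfaffian distribution with $\Cc^\pi=\FF$. Its derivation agrees with $\D$ on basic functions and on pulled back forms, so it is $\D$.

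A map over $X$ preserves the distributions if and only if it preserves the foliations and intertwines the anchors, that is, if and only if it is an algebroid morphism. The last claim is the morphism condition on the generators $y$ and $\d y$.
\end{proof}

\section{Extensions of relative algebroids}\label{sec:extensions}

In this section $B\to M$ is given on a chart. We adjoin to it a function $y$, with values in a vector space $W$, subject to a first order equation.

\subsection{Extensions by a tableau}
Let $\g\subseteq\Hom(V,W)$ be a linear subspace. For a linear map $z$ on $V$ we write $z\theta=\sum z(e_i)\theta^i$ and $z\D\theta=\sum z(e_i)\D\theta^i$. The Spencer differential is $\delta(\alpha\otimes z)=\alpha\wedge z\theta$. Put $\g^{(-1)}=W$ and $\g^{(0)}=\g$, and let $\g^{(r+1)}$ be the kernel of $\delta$ on $V^*\otimes\g^{(r)}$. Equivalently, $\g^{(r-1)}$ is the space of homogeneous polynomial maps $V\to W$ of degree $r$ whose differential takes values in $\g$.

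We assume that $\g$ is \textbf{involutive}: $\dim\g^{(1)}=\sum_j js_j$, where the $s_j$ are the Cartan characters for some flag. Then $\g^{(1)}$ is involutive as well, and
\begin{equation}\label{eq:spencer}
0\to\g^{(2)}\to V^*\otimes\g^{(1)}\xrightarrow{\delta}\wedge^2V^*\otimes\g\xrightarrow{\delta}\wedge^3V^*\otimes W
\end{equation}
is exact \cite[Chapter VIII, \S2]{BCGGG}.

Take smooth functions $G(a,y)\in\Hom(V,W)$ and $H(a,b,y,z)\in\Hom(V,\g)$. Define a relative algebroid $\tilde B$ over
\[
\tilde M=M\times W\times\g\times\g^{(1)}\ni(a,b,y,z,w)
\]
by declaring $(a,y,z)$ to be the basic coordinates and $\theta$ to be flat, and setting
\begin{equation}\label{eq:extension}
\tD a=\D a,\qquad\tD\theta=\D\theta,\qquad\tD y=(G+z)\theta,\qquad\tD z=(H+w)\theta.
\end{equation}
The projection $\tilde B\to B$ is a morphism. The form $\tD y$ is flat, and
\begin{equation}\label{eq:torsion}
\tD\tD y=\Tor+\,\delta H,\qquad\text{where }\Tor:=\tD(G\theta)+z\D\theta.
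\end{equation}
The torsion $\Tor$ is a function of $(a,b,y,z)$ and does not involve $H$.

\begin{definition}
We call $\tilde B$ an \textbf{extension} of $B$ by $\g$ if $\tD\tD y=0$.
\end{definition}

For a given $G$, an extension exists exactly when $\Tor$ takes values in $\delta(V^*\otimes\g)$. In that case there is a unique suitable $H$ with values in a prescribed complement of $\g^{(1)}$, and it is smooth.

\begin{lemma}\label{lem:lifts}
Let $\tilde B$ be an extension and $B'\to B$ a morphism. Its lifts $B'\to\tilde B$ correspond bijectively to the basic maps $y\colon M'\to W$ such that $\D'y$ is flat, $\D'\D'y=0$, and the function $z$ defined by $\D'y=(G+z)\theta$ takes values in $\g$.
\end{lemma}

\begin{proof}
The pullback of $y$ under a lift has these properties, and it determines the pullbacks of $z$ and $w$ by \eqref{eq:extension}. Conversely, let $y$ be given. Then $z$ is basic. Define $w$, with values in $V^*\otimes\g$, by $\D'z=(H+w)\theta$. As in \eqref{eq:torsion},
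\[
0=\D'\D'y=\Tor+\,\delta H+\delta w=\delta w.
\]
So $w$ takes values in $\g^{(1)}$, and $(y,z,w)$ defines a lift.
\end{proof}

\subsection{Prolongations of extensions}

\begin{proposition}\label{prop:prolong}
Let $\tilde B$ be an extension of $B$ by $\g$, and let $P\subseteq\tilde M$ be an open set that maps onto $M$. Then $\tilde B|_P$ is $k$-integrable if and only if $B$ is. In that case $P^{(k)}$ is the part above $P$ of
\[
\tilde M^{(k)}\cong M^{(k)}\times W\times\g\times\dots\times\g^{(k+1)}.
\]
\end{proposition}

\begin{proof}
A pointwise extension $\tilde\Delta$ of $\tD$ consists of a pointwise extension $\Delta$ of $\D$ and an element $\tilde\Delta w\in V^*\otimes\g^{(1)}$. Put $\kappa=\tilde\Delta\circ\tD$. The conditions $\kappa a=0$ and $\kappa\theta=0$ say that $\Delta$ is a completion. Assume that it is. Since $\tD y$ is flat, $\kappa y=\tD\tD y=0$. Therefore
\[
0=\tilde\Delta(\tD\tD y)=\kappa\big((G+z)\theta\big)=\delta(\kappa z).
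\]
Adding $\zeta$ to $\tilde\Delta w$ adds $\delta\zeta$ to $\kappa z\in\wedge^2V^*\otimes\g$. By \eqref{eq:spencer}, the remaining condition $\kappa z=0$ can be solved for $\tilde\Delta w$, and the solutions form an affine space modeled on $\g^{(2)}$. Hence $\tilde B|_P$ is 1-integrable if and only if $B$ is.

Suppose that $B$ is 1-integrable. Fix a complement of $\g^{(2)}$ in $V^*\otimes\g^{(1)}$, and let $H'$ be the solution that lies in it. It depends smoothly on $(\Delta,y,z,w)$, and the general solution is $H'+w'$ with $w'\in\g^{(2)}$. The prolonged derivation is given on the new basic coordinates by
\[
\tD(y,z)=\big((G+z,H)+(0,w)\big)\theta,\qquad\tD w=(H'+w')\theta,
\]
and $\tD\tD(y,z)=0$. The function $(G+z,H)$ depends only on $(y,z)$ and on the basic coordinates $(a,b)$ of $M^{(1)}$. So $\tilde B^{(1)}$ is an extension of $B^{(1)}$ by the involutive tableau $\g^{(1)}\subseteq\Hom(V,W\oplus\g)$. The result follows by induction.
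\end{proof}

\begin{example}[Free and axial extensions]\label{ex:free}
Let $W=\RR^n$, with basis $(\partial_i)$. We consider two cases.
\begin{itemize}
\item \textbf{Free}: $V_0=V$ and $G=0$.
\item \textbf{Axial}: $V_0=\operatorname{span}(e_2,\dots,e_n)$ and $G\theta=\theta^1\otimes\partial_1$.
\end{itemize}
Take $\g=\Hom(V_0,W)$, extended by zero on $e_1$ in the axial case. Then $\g^{(r-1)}=S^rV_0^*\otimes W$, and $\g$ is involutive. Every 2-form lies in the ideal generated by $\theta^2,\dots,\theta^n$, so $\delta(V^*\otimes\g)=\wedge^2V^*\otimes W$. Hence both extensions exist for every $B$.

At each stage, choose as complement the kernel of the map that restricts a tensor to $V_0$ and symmetrizes it. For $t\in V_0$ put $e_t=\sum t^ie_i$. By induction, the coordinate $z_r\in S^rV_0^*\otimes W$ satisfies $z_r(t,\dots,t)=e_t^r\,y$. So for $k$-integrable $B$,
\begin{equation}\label{eq:Z}
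\tilde M^{(k)}\cong M^{(k)}\times J_0^{k+2}(V_0,W),\qquad\text{by means of }Z(t)=\sum_{r=0}^{k+2}\frac{e_t^r\,y}{r!}.
\end{equation}
By the chain rule for the derivation $e_t$, replacing $y$ by $f\circ y$ replaces the jet $Z$ by $f\circ Z$.
\end{example}

\section{Relative algebroids as covariant Pfaffian fibrations}\label{sec:equivalence}

Fix an $n$-manifold $X$. Suppose that $J^2\Diffloc(X)\rightrightarrows X$ acts on $\pi\colon P\to X$. A local diffeomorphism $f$ of $X$ then acts by $\hat f(p)=j^2_{\pi(p)}f\cdot p$, and a vector field $\xi$ on $X$ induces a vector field $\hat\xi$ on $P$.

\begin{definition}\label{def:covariant}
A \textbf{covariant Pfaffian fibration} is a Pfaffian fibration $(P,\Cc,\pi)$ over $X$ with a free and proper action of $J^2\Diffloc(X)$ such that:
\begin{enumerate}
\item every $\hat f$ preserves $\Cc$;
\item $\hat\xi(p)\in\Cc^\pi$ if and only if $j^1_{\pi(p)}\xi=0$.
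\end{enumerate}
Morphisms of covariant Pfaffian fibrations are the equivariant morphisms over $X$.
\end{definition}

\begin{theorem}\label{thm:equivalence}
For every relative algebroid $B\to M$ of rank $n$ there are a covariant Pfaffian fibration $P=\Pf_X(B)$ and an invariant morphism $\Phi\colon\Alg(P)\to B$ with the following properties.
\begin{enumerate}
\item For every Pfaffian fibration $P'$ over $X$, composition with $\Phi$ is a bijection from morphisms $P'\to P$ over $X$ to morphisms $\Alg(P')\to B$.
\item Holonomic sections of $P$ over an open set $U$ correspond bijectively to realizations $TU\to B$.
\item $P$ is $k$-integrable if and only if $B$ is. In that case $J^{k+2}\Diffloc(X)$ acts freely and properly on $P^{(k)}$, and the map $P^{(k)}\to M^{(k)}$ induced by $\Phi$ is the quotient map.
\item $\Pf_X$ is an equivalence from relative algebroids of rank $n$ to covariant Pfaffian fibrations over $X$, with inverse $P\mapsto\Alg(P)/J^2\Diffloc(X)$.
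\end{enumerate}
\end{theorem}

\begin{proof}
We construct $\Alg(P)$ as the product of $B$ and $TX$ in the category of relative algebroids. Suppose first that $M$ is a chart and $X$ is open in $\RR^n$. Let $P$ be the open subset of the free extension on which $y\in X$ and $z$ is invertible. By Lemma \ref{lem:slice}, $y$ defines a morphism $\tilde B|_P\to TX$. By Lemmas \ref{lem:slice} and \ref{lem:lifts}, a morphism $B'\to\tilde B|_P$ is the same as a pair of morphisms $B'\to B$ and $B'\to TX$. So $\tilde B|_P$ is the product.

This property passes to the restrictions over open subsets of $M$ and $X$, and products are unique up to unique isomorphism. The local models therefore glue to a product in general, whose base $P$ is a fiber bundle over $M\times X$. By Lemma \ref{lem:slice}, $P$ is a Pfaffian fibration over $X$ and (1) holds. Item (2) is the case $P'=U$ with distribution $TU$.

A local diffeomorphism $f$ of $X$ acts on the product by $\hat f=\mathrm{id}\times Tf$. Proposition \ref{prop:prolong} gives the first claim of (3). In charts, \eqref{eq:Z} gives
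\begin{equation}\label{eq:product}
P^{(k)}\cong M^{(k)}\times\Fr^{k+2}X,
\end{equation}
where $\Fr^rX$ is the bundle of invertible $r$-jets at $0$ of maps $V\to X$. The prolongation of $\hat f$ fixes the first factor and acts on the second by $Z\mapsto f\circ Z$. This proves (3). The foliation $\Cc^\pi$ has basic coordinates $(a,y,z)$, and their derivatives along $\hat\xi$ are $(0,\xi(y),\d_y\xi\circ z)$. So $P$ is covariant.

For (4), let $P$ be any covariant Pfaffian fibration, with quotient map $\varphi\colon P\to M$. Let $B\to M$ be the quotient of $\pi^*TX$ by the diagonal action, so that $\varphi^*B=\pi^*TX$. Every arrow of the groupoid is the jet of some $f$, and $\hat f$ acts by an automorphism of $\Alg(P)$, because it covers $f$ and preserves $\Cc$. We check that the structure descends.

By invariance, $\FF=T\varphi(\Cc^\pi)$ is well defined. By freeness and condition (2) of Definition \ref{def:covariant},
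\begin{equation}\label{eq:kernel}
\Cc^\pi\cap\ker T\varphi=\{\hat\xi(p)\mid j^1_{\pi(p)}\xi=0\}\cong\pi^*(S^2T^*X\otimes TX).
\end{equation}
So $\FF$ has constant rank. It is involutive because its sections lift to sections of $\Cc^\pi$. If $j^1_x\xi=0$, the flow of $\xi$ fixes $x$ and $T_xX$. Hence invariant sections of $\pi^*TX$ are parallel along \eqref{eq:kernel}, and the connection descends to a flat $\FF$-connection on $B$. A form on $B$ is flat if and only if its pullback is. Finally, $\D$ sends invariant flat forms to invariant forms, so it descends too. Thus $B$ is a relative algebroid and $\Alg(P)\to B$ is a morphism.

By (1) we obtain a morphism $\Xi\colon P\to\Pf_X(B)$. It is equivariant, since $\Xi\hat f$ and $\hat f\Xi$ have the same projections to $B$ and $TX$. As a map of principal bundles over $M$, it is a diffeomorphism. By \eqref{eq:kernel} the two distributions have the same rank, so $\Xi$ is an isomorphism. This proves that $\Pf_X$ is essentially surjective.

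An equivariant morphism $\Pf_X(B_1)\to\Pf_X(B_2)$ descends to a unique bundle map $\Psi\colon B_1\to B_2$. This is a morphism, because both conditions can be checked after pullback to $\Pf_X(B_1)$. By (1), the original map is $\Pf_X(\Psi)$. So $\Pf_X$ is fully faithful.
\end{proof}

\section{Presentations of relative algebroids}\label{sec:presentations}

We now give up naturality and look for smaller Pfaffian fibrations.

\subsection{Presentations and their symmetries}
Let $B$ be formally integrable and $m=(m_k)\in M^{(\infty)}$. The \textbf{isotropy} $\mathfrak s_m\subseteq B_{m_0}$ is the common kernel of the covectors $(\D f)(m)$, where $f$ runs over the functions on all the $M^{(k)}$.

\begin{definition}
A \textbf{presentation} of $B$ at $m$ consists of a formally integrable Pfaffian fibration $P$, a point $p\in P^{(\infty)}$ and a morphism $\Phi\colon\Alg(P)\to B^{(l)}$, for some $l\geq0$, such that the induced maps $\varphi_k\colon P^{(k)}\to M^{(k+l)}$ are submersions with $\varphi_k(p_k)=m_{k+l}$. Its \textbf{gauge dimensions} are $g_k=\dim P^{(k)}-\dim M^{(k+l)}$.

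It is \textbf{full} if $m_l$ has a neighborhood $U$ such that every point of $M^{(\infty)}$ above $U$ lifts to $P^{(\infty)}$, and every germ of a realization of $B^{(l)}|_U$ lifts to $\Alg(P)$.
\end{definition}

Put $\Theta=\Phi\circ T\pi\colon\Cc\to B^{(l)}$. A \textbf{symmetry} of the presentation is a local diffeomorphism $\psi$ of $P$ with $T\psi(\Cc)=\Cc$ and $\Theta\circ T\psi=\Theta$. It need not cover a map of the base. It preserves $\ker\Theta=\Cc^\pi$, and so acts on $\Cc/\Cc^\pi$. This action commutes with $\D$ on basic functions, and it fixes the flat coframe $\Phi^*\theta$ as well as $\D\Phi^*\theta=\Phi^*\D\theta$. Hence the symmetries are exactly the local automorphisms of $\Alg(P)$ over $B^{(l)}$. In particular, they prolong to every $P^{(k)}$ and preserve $\varphi_k$. An \textbf{infinitesimal symmetry} is a vector field whose local flow consists of symmetries.

\begin{definition}
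A presentation is \textbf{homogeneous} if, for every $k$, the prolongations of the infinitesimal symmetries defined near $p_0$ span $\ker T_{p_k}\varphi_k$.
\end{definition}

\begin{remark}
Preserving $\Cc$ and $\Cc^\pi$ alone does not make a map an automorphism of $\Alg(P)$. On $\{u'\neq0\}\subset J^1(\RR,\RR)$, the map $(x,u,u')\mapsto(u,x,1/u')$ preserves both, but it pulls the flat form $\d x$ back to $u'\,\d x$, which is not flat. So \cite[Proposition 3.4]{Smilde} needs an additional hypothesis. We use neither that statement nor its consequences.
\end{remark}

\subsection{The axial presentation}
Let $\Gamma\subseteq\Diffloc(\RR^n)$ be the pseudogroup that preserves $\partial_1$.

\begin{theorem}\label{thm:axial}
Let $B\to M$ be a relative algebroid given on a chart. There are a Pfaffian fibration $P$ over $\RR^n$, an action of $\Gamma$ on it, and an invariant morphism $\Alg(P)\to B$ such that:
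\begin{enumerate}
\item $P$ is $k$-integrable if and only if $B$ is, and then $J^{k+2}\Gamma$ acts freely and properly on $P^{(k)}$ with quotient $M^{(k)}$.
\item If $B$ is formally integrable, $P$ is a full homogeneous presentation at every point of $M^{(\infty)}$, with $g_k=n\binom{k+n+1}{k+2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$ be the open subset of the axial extension on which $G+z$ is invertible. It is a Pfaffian fibration with $\pi=y$, by Lemma \ref{lem:slice}. In Lemma \ref{lem:lifts}, the condition on $z$ now reads $e_1y=\partial_1$. For $f\in\Gamma$ the function $f\circ y$ satisfies it again, and so defines a local automorphism $\hat f$ over $B$.

Proposition \ref{prop:prolong} gives the claim on integrability. By \eqref{eq:Z}, $P^{(k)}$ is the product of $M^{(k)}$ with the space of $(k+2)$-jets $Z$ of immersions $V_0\to\RR^n$ transverse to $\partial_1$, and $\hat f$ acts by $Z\mapsto f\circ Z$. Extending $Z$ to the map $t^1e_1+t'\mapsto t^1\partial_1+Z(t')$, with $t'\in V_0$, identifies this space equivariantly with a source fiber of $J^{k+2}\Gamma$. This proves (1).

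The space of these jets has dimension $n\binom{k+n+1}{k+2}$. A vector field $\xi$ with coefficients depending on $y^2,\dots,y^n$ has its flow in $\Gamma$. It moves $Z$ in the direction $\xi\circ Z$, which is arbitrary by transversality. So the presentation is homogeneous. By Lemma \ref{lem:lifts}, a lift of a realization is a coordinate system in which $e_1=\partial_1$, and these exist locally.
\end{proof}

\subsection{The minimal presentation}
The axial presentation solves a transport equation for each of the $n$ coordinates. It is more economical to solve only one, $e_1f=1$, and to use $f$, some of its derivatives $e_\alpha f$, and the available invariants as coordinates.

\begin{theorem}\label{thm:upper}
Let $B$ be formally integrable, $m\in M^{(\infty)}$ and $s=\dim\mathfrak s_m$. Then $B$ has a full presentation at $m$ with $g_k=\gamma_k(n,s)$ for all $k$.
\end{theorem}

\begin{proof}
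Choose functions $h^{s+1},\dots,h^n$ on some $M^{(j)}$ such that the forms $\theta^\mu=\D h^\mu$ are independent at $m$. Complete them to a coframe $\theta$ near $m_{j+1}$. Replace $B$ by the restriction of $B^{(j+3)}$ to a chart around $m_{j+3}$. Then $h$, $\theta$ and $\D\theta$ are flat, and
\[
\D\D\theta=0,\qquad\D\theta^\mu=0\quad(\mu>s).
\]
If $s=0$, then $h$ defines a morphism to $T\RR^n$, and $B$ itself comes from a Pfaffian fibration by Lemma \ref{lem:slice}. Assume that $s\geq1$. Below, $\alpha$ and $\beta$ run from $2$ to $s$, and $\equiv$ denotes congruence modulo the ideal generated by $\theta^{s+1},\dots,\theta^n$. A congruence between flat forms may be differentiated.

\emph{The tableau.} Let $W=\RR^s$. Let $\g$ consist of the $s\times n$ matrices whose left $s\times s$ block is symmetric, with zero first row and column. Put $q=n-s$. A polynomial map $u\colon V\to W$ has its differential in $\g$ exactly when
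\[
u^1=u^1(t^{s+1},\dots,t^n)\quad\text{and}\quad u^\alpha=\partial_\alpha\phi\ \text{ for a polynomial }\phi(t^2,\dots,t^n).
\]
Here $\phi$ is unique up to polynomials in $t^{s+1},\dots,t^n$. Let $\nu(d,r)$ be the number of monomials of degree $r$ in $d$ variables. Then
\begin{equation}\label{eq:dims}
\dim\g^{(r-1)}=\nu(q,r)+\nu(n-1,r+1)-\nu(q,r+1)\qquad(r\geq0).
\end{equation}
For the flag given by $e_n,e_{n-1},\dots,e_1$, the characters are $s_j=\min(s,n-j)=(n-j)-\max(q-j,0)$. Therefore
\[
\sum_j js_j=\binom{n+1}{3}-\binom{q+1}{3}=\dim\g^{(1)},
\]
and $\g$ is involutive. Summing \eqref{eq:dims} gives
\begin{equation}\label{eq:sum}
\sum_{r=0}^{k+2}\dim\g^{(r-1)}=\sum_{r=0}^{k+3}\nu(n-1,r)-\nu(q,k+3)=\gamma_k(n,s).
\end{equation}

\emph{The extension.} Put $\eta=\theta^1+\sum y^\alpha\theta^\alpha$ and $G^1\theta=\eta$. Every 2-form is congruent to one of the form $\sum\sigma^\alpha\wedge\theta^\alpha$, with $\sigma^\alpha$ depending linearly on it. Since $\D\theta$ is flat, we can choose $G^\alpha(a,y)$ with
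\begin{equation}\label{eq:G}
\sum G^\alpha\theta\wedge\theta^\alpha+\D\theta^1+\sum y^\alpha\D\theta^\alpha\equiv0.
\end{equation}
To compute the torsion, define $\tD$ by \eqref{eq:extension} with $H=0$, so that $\Tor=\tD\tD y$. We have $\tD y^1\equiv\eta$. By \eqref{eq:G} and the symmetry of $z$, also $\tD\eta\equiv0$. Both are congruences between flat forms. Differentiating them and using $\D\D\theta=0$, we get
\[
\Tor^1\equiv0,\qquad\sum\Tor^\alpha\wedge\,\theta^\alpha\equiv0.
\]
By the generalized Cartan lemma (exactness of the Koszul complex), $\Tor^\alpha\equiv\sum\zeta^{\alpha\beta}\wedge\theta^\beta$ for some 1-forms $\zeta^{\alpha\beta}=\zeta^{\beta\alpha}$. The last $q$ columns of a matrix in $\g$ are arbitrary, so $\delta(V^*\otimes\g)$ contains every $W$-valued 2-form that is congruent to zero. Hence $\Tor$ takes values in $\delta(V^*\otimes\g)$, and we obtain an extension $\tilde B$.

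\emph{The Pfaffian fibration.} The map $(y,h)\colon\tilde M\to\RR^n$ is basic, $\tD(y,h)$ is flat, and $\tD\tD(y,h)=0$. Let $P$ be the open set on which $\tD(y,h)$ is a coframe, that is, on which the left $s\times s$ block of $G+z$ is invertible. It is a Pfaffian fibration by Lemma \ref{lem:slice}. The upper left entry of the block is $1$. If we add $\lambda$ to each $z^\alpha_\alpha$, its determinant becomes a monic polynomial in $\lambda$. So $P$ maps onto $M$. By Proposition \ref{prop:prolong} and \eqref{eq:sum}, $P$ is a presentation with $g_k=\gamma_k(n,s)$, and $P^{(\infty)}\to M^{(\infty)}$ is onto.

\emph{Lifting realizations.} On a germ of a realization at a point $x$, solve $e_1f=1$ and put $y^1=f$ and $y^\alpha=e_\alpha f$. Define $z$ by $\d y=(G+z)\theta$. We have $\d y^1\equiv\eta$, so $z^1\theta\equiv0$ and $\d\eta\equiv0$. With \eqref{eq:G}, the latter gives $\sum z^\alpha\theta\wedge\theta^\alpha\equiv0$. By Cartan's lemma, $z$ takes values in $\g$, and Lemma \ref{lem:lifts} gives a lift to $\tilde B$.

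Finally, take first integrals $u^\alpha$ of $e_1$ with $u^\alpha=0$ and $\d u^\alpha=\theta^\alpha$ at $x$. Adding $\frac\lambda2\sum(u^\alpha)^2$ to $f$ leaves $y(x)$ unchanged, and changes $z(x)$ by adding $\lambda$ to each $z^\alpha_\alpha$. For suitable $\lambda$ the lift lies in $P$.
\end{proof}

\section{Presentations of the universal algebroid}\label{sec:lower}

We now prove that the two constructions of Section \ref{sec:presentations} are optimal.

\subsection{The universal algebroid}
The \textbf{universal algebroid} $\UU$ \cite{FS} is the trivial bundle with fiber $V$ over $M=\Hom(\wedge^2V,V)\ni c$. The foliation has a single leaf, the standard coframe is flat, and
\[
\D\theta^r=-\tfrac12\sum c^r_{ij}\,\theta^i\wedge\theta^j.
\]
From now on $X=\RR^n$, and we write $x$ for the function called $y$ in the construction of $\Pf_X$.

On $E=\Pf_X(\UU)$ we have $\D x=z\theta$ and $\D z=(H+w)\theta$, with $\delta H=z\circ c$. Since $z$ is invertible, $(c,w)\mapsto H+w$ is a bijection onto $V^*\otimes\Hom(V,\RR^n)$. So $E$ is the first jet bundle of the frame bundle $\{(x,z)\}$ of $X$, with its Cartan distribution. In particular $\UU$ is formally integrable, by Theorem \ref{thm:equivalence}. If $D_1,\dots,D_n$ denote the total derivatives for the coframe $\d x$, then $x$ and the $D^Iz^j_i$ with $|I|\leq k+1$ are coordinates on $E^{(k)}$.

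The \textbf{flat point} $o\in M^{(\infty)}$ is the image of the jet of the standard frame. By translation invariance, $\mathfrak s_o=V$. More generally, every $s$ with $1\leq s\leq n$ is the dimension of some $\mathfrak s_m$. Indeed, take $\theta^1=\exp\big(\frac12\sum_{j>s}(x^j)^2\big)\d x^1$ and $\theta^i=\d x^i$ for $i\geq2$. The nonzero structure functions are then $\pm x^j$ with $j>s$.

\subsection{Linearization of a presentation}
Fix a presentation $(P,p,\Phi)$ of $\UU$ at $m$. The coframe $\theta$ pulls back to a flat coframe of $\Alg(P)$, whose total derivatives satisfy $[e_i,e_j]=\sum c^r_{ij}e_r$. Put $\tilde P=\Pf_X(\Alg(P))$. By \eqref{eq:product}, the morphism $\Alg(P)\to\UU^{(l)}\to\UU$ induces submersions
\begin{equation}\label{eq:submersion}
\tilde P^{(k)}=P^{(k)}\times\Fr^{k+2}X\longrightarrow M^{(k)}\times\Fr^{k+2}X=E^{(k)},
\end{equation}
which are the identity on the second factor. Choose $\tilde p\in\tilde P^{(\infty)}$ above $p$ with $x=0$. If $m=o$, choose it above the jet of the standard frame.

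Let $\Aa_k\subseteq\tilde\Aa_k$ be the rings of formal power series on $P^{(k)}$ at $p_k$ and on $\tilde P^{(k)}$ at $\tilde p_k$, with unions $\Aa\subseteq\tilde\Aa$. The $D_j$ are commuting derivations of $\tilde\Aa$, and $e_i=\sum_jz_i^jD_j$. Put $\OO=\RR[[x]]$, and let $\DD=\OO[\partial_1,\dots,\partial_n]$ be the ring of differential operators, filtered by order. Restriction to the formal solution $\tilde p$ is the homomorphism
\[
\tilde\Aa\to\OO,\qquad f\mapsto\bar f=\sum_I(D^If)(\tilde p)\frac{x^I}{I!}.
\]
It intertwines $D_j$ with $\partial_j$, and $e_i$ with the formal frame $\bar e_i=\sum\bar z^j_i\partial_j$.

Choose functions $u^1,u^2,\dots$ such that $x$ and an initial segment of them are coordinates on each $\tilde P^{(k)}$. Let $L$ be the free $\OO$-module on symbols $\dv u^\nu$, and put
\[
\dv f=\sum_\nu\overline{\partial f/\partial u^\nu}\;\dv u^\nu.
\]
Thus $L$ is the module of vertical 1-forms along the formal solution. Let $T$ be a derivation of $\tilde\Aa$ with $T\tilde\Aa_k\subseteq\tilde\Aa_{k+1}$, $Tx^i=\delta^i_j$ and $\overline{Tf}=\partial_j\bar f$. By the chain rule, it acts on $L$ by
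\begin{equation}\label{eq:action}
h\,\dv f\longmapsto(\partial_jh)\,\dv f+h\,\dv(Tf)\qquad(h\in\OO,\ f\in\tilde\Aa).
\end{equation}
Taking $T=D_j$ makes $L$ a $\DD$-module.

Let $F\subseteq L$ be the $\DD$-submodule generated by the $\dv z^j_i$, and put $N=L/F$. Let $N_k\subseteq N$ be the $\OO$-span of the classes of $\dv\Aa_k$. Finally, put
\[
\Aa_{-2}=\{f\in\Aa_0\mid e_if\in\Aa_0\text{ and }e_ie_jf\in\Aa_0\text{ for all }i,j\}.
\]
We regard $\DD^n$ as the module of differential operators from formal vector fields to $\OO$, with basis $\d x^1,\dots,\d x^n$.

\begin{lemma}\label{lem:linearization}
With this notation:
\begin{enumerate}
\item $F$ is a free $\DD$-module on the $n^2$ elements $\dv z_i^j$.
\item $N=\bigcup N_k$ and $\partial_jN_k\subseteq N_{k+1}$, and $N_k$ is generated over $\OO$ by $g_k$ elements.
\item For $f\in\Aa_{-2}$, the image of $\DD_{\leq k+2}\,\dv f$ in $N$ lies in $N_k$.
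\item There are $y^1,\dots,y^n\in\Aa_{-2}$ such that $\d\bar y^1,\dots,\d\bar y^n$ is a formal coframe.
\item There is a $\DD$-linear map $\epsilon\colon L\to\DD^n$ with
\[
\epsilon(\dv f)(\xi)=\xi(\bar f)\quad\text{for }f\in\Aa,\qquad\epsilon(\dv z^j_i)(\xi)=[\xi,\bar e_i]^j.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The maps \eqref{eq:submersion} are submersions, so the elements $\partial^I\dv z^j_i=\dv(D^Iz^j_i)$ are independent over $\OO$. This proves (1). Moreover, $F$ contains $\dv f$ for every function $f$ on any $E^{(k)}$, and in particular on any $M^{(k)}$.

The functions on $P^{(k)}$ and $E^{(k)}$ together include coordinates on $\tilde P^{(k)}$, so $N=\bigcup N_k$. Since $\varphi_k$ is a submersion, $P^{(k)}$ has coordinates of which all but $g_k$ come from $M^{(k+l)}$. So $N_k$ has $g_k$ generators. From $e_if=\sum z^j_iD_jf$ we get
\[
\dv(e_if)\equiv\bar e_i\,\dv f\pmod F.
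\]
Words of length at most $r$ in the $\bar e_i$ span $\DD_{\leq r}$ over $\OO$. This gives the rest of (2), and (3).

For (4), pull back coordinates $y$ from the base of $P$. Both $\D y$ and $\theta$ are flat coframes of $\Alg(P)$. So the matrix $(e_iy^r)$ is invertible and basic, and its total derivatives are functions on $P$.

For (5), let $\xi$ be a vector field on $X$, with generator $\hat\xi$ on the spaces $\tilde P^{(k)}$. The derivation $\hat\xi$ kills $\Aa$ and commutes with the $e_i$. It satisfies $\hat\xi x=\xi(x)$ and $\hat\xi z_i=\d\xi(z_i)$. Hence $\xi^{\mathrm{ev}}=\sum\xi^j(x)D_j-\hat\xi$ kills $x$. The commutator $[\xi^{\mathrm{ev}},D_j]$ is a combination of total derivatives that kills $x$, so it vanishes. For fixed $f$, the function $\xi^{\mathrm{ev}}f$ is linear in finitely many derivatives of $\xi$. So $\epsilon(\dv f)(\xi)=\overline{\xi^{\mathrm{ev}}f}$ defines a $\DD$-linear map with the stated values.
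\end{proof}

\subsection{Arbitrary presentations}

\begin{theorem}\label{thm:lower}
Every presentation of $\UU$ at a point $m$ with $\dim\mathfrak s_m=s$ has $g_k\geq\gamma_k(n,s)$ for all $k\geq0$.
\end{theorem}

\begin{proof}
For $n=1$ every $M^{(k)}$ is a point, and the claim is $\dim P^{(k)}\geq1$. Assume that $n\geq2$.

We first extend the isotropy to formal symmetries of the frame $\bar e$. Let $\Omega^1$ be the module of formal 1-forms. Let $\Lambda\subseteq\Omega^1$ be spanned by the $\d\bar f$ with $f$ a function on some $M^{(k)}$. The Lie derivatives $\nabla_{\bar e_i}=\mathcal L_{\bar e_i}$ define a connection on $\Omega^1$ that preserves $\Lambda$. Its curvature, $\sigma\mapsto\sum_r\sigma(\bar e_r)\,\d\bar c^r_{ij}$, takes values in $\Lambda$. So $\Omega^1/\Lambda$ has a flat connection, and its fiber at the origin is $\mathfrak s_m^*$. By Lemma \ref{lem:flat}, it has a basis of $s$ horizontal elements. The dual basis consists of independent formal vector fields $\xi_1,\dots,\xi_s$ that commute with all the $\bar e_i$.

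Let $\KK$ be the fraction field of $\OO$, and indicate extension of scalars by a subscript. By Lemma \ref{lem:linearization}(5), the map $v\mapsto(\epsilon(v)(\xi_1),\dots,\epsilon(v)(\xi_s))$ vanishes on $F$. So it defines a $\KK$-linear map
\[
\ell\colon N_\KK\to\KK^s.
\]
It sends $\dv y^r$ to $(\xi_1\bar y^r,\dots,\xi_s\bar y^r)$. After renumbering the $y^r$, the images of $\dv y^1,\dots,\dv y^s$ are independent.

Let $N'\subseteq N_\KK$ be the $\DD_\KK$-submodule generated by these $s$ elements. Let $N''$ be its largest submodule of dimension at most $n-2$ (see Appendix \ref{app}). We claim that $\ell(N'')=0$. The preimage of $N''$ in $L_\KK$ is an extension of $N''$ by the free module $F_\KK$. By Lemma \ref{lem:ext} it splits, so $N''$ lifts to a torsion submodule of $L_\KK$. The map $\epsilon$ kills this submodule, because $\DD_\KK^n$ is torsion-free. This proves the claim.

Hence $\dv y^1,\dots,\dv y^s$ remain $\KK$-independent in $N'/N''$, a module with no nonzero submodule of dimension at most $n-2$. Lemma \ref{lem:linearization}(2),(3) and Lemma \ref{lem:growth}, with $r=k+2$, now give
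\[
g_k\geq\dim_\KK(N_k)_\KK\geq\binom{k+n+2}{k+3}-\binom{k+n-s+2}{k+3}.\qedhere
\]
\end{proof}

\subsection{Homogeneous presentations}
In a homogeneous presentation, the translations of the flat coframe lift to formal symmetries. This forces the linearization to have constant coefficients, and the bound improves.

\begin{theorem}\label{thm:lowerhom}
For every homogeneous presentation of $\UU$ at the flat point, at least one of the following holds:
\begin{enumerate}
\item $g_k\geq n\binom{k+n+1}{k+2}$ for all $k\geq0$;
\item there is a $k_0$ such that $g_k\geq\binom{k-k_0+n}{n}$ for all $k\geq k_0$.
\end{enumerate}
In particular, the inequality in (1) holds for all large $k$.
\end{theorem}

\begin{proof}
If $N$ is not a torsion $\DD$-module, some element of some $N_{k_0}$ generates a free submodule. Then Lemma \ref{lem:linearization}(2) gives alternative (2). So assume that $N$ is torsion. By our choice of $\tilde p$, we have $\bar e_i=\partial_i$.

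\emph{Lifting the translations.} An infinitesimal symmetry acts on $\tilde P$, by functoriality of $\Pf_X$. The resulting derivation $Y$ of $\tilde\Aa$ has the following properties:
\begin{equation}\label{eq:Y}
Y\Aa_k\subseteq\Aa_k,\qquad Y\text{ kills all functions on the }E^{(k)},\qquad[Y,e_i]=[Y,D_i]=0.
\end{equation}
Let $\mathcal Y$ be the real span of these derivations, and fix $j$. The tangent vector $v_k\colon f\mapsto(e_jf)(p)$ at $p_k$ lies in $\ker T\varphi_k$, because $\mathfrak s_o=V$. Let $\mathcal S_k$ be the set of $k$-jets at $p_k$ of the vector fields $Y|_{\Aa_k}$, for $Y\in\mathcal Y$, that take the value $v_k$. By homogeneity, the $\mathcal S_k$ form an inverse system of nonempty finite-dimensional affine spaces. Its limit is nonempty, since the images in each term stabilize.

An element of the limit is represented by a sequence in $\mathcal Y$ that converges coefficientwise on every $\tilde\Aa_k$. The limit $Y_j$ satisfies \eqref{eq:Y}, and $(Y_jf)(p)=(e_jf)(p)$ for all $f\in\Aa$. Applying this to the iterated derivatives $e^If$ gives $\overline{Y_jf}=\partial_j\bar f$ for $f\in\Aa$.

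Put $T_j=Y_j+\widehat{\partial_j}$. This derivation commutes with the $D_i$, equals $Y_j$ on $\Aa$, kills the $D^Iz$, and satisfies $T_jx^i=\delta^i_j$. So $\overline{T_jf}=\partial_j\bar f$ holds on $\Aa$, on $x$ and on the $D^Iz$, and therefore on all of $\tilde\Aa$. By \eqref{eq:action}, $T_j$ acts on $L$. It commutes with the $\partial_i$ and kills the $\dv z^r_i$. If we let $T_j$ act on $\DD^n$ by differentiating coefficients, then $\epsilon T_j=T_j\epsilon$. Indeed, it suffices to check this on the generators $\dv f$, with $f\in\Aa$, and $\dv z^r_i$, where it follows from
\begin{equation}\label{eq:eps}
\epsilon(\dv f)=\d\bar f,\qquad\epsilon(\dv z^r_i)=-\partial_i\cdot\d x^r.
\end{equation}

\emph{Passing to constant coefficients.} Let $L_{\mathrm{tor}}$ be the torsion submodule of $L$. It meets $F$ trivially and is killed by $\epsilon$. It is stable under $T_j$: if $Av=0$ with $0\neq A\in\DD$, then $AT_jv=-[\partial_j,A]v$ is torsion, and hence so is $T_jv$. The commutator $[T_i,T_j]$ is $\DD$-linear and kills $F$. Since $N$ is torsion, its image lies in $L_{\mathrm{tor}}$. So the $T_j$ commute on $L'=L/L_{\mathrm{tor}}$.

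Let $Q\subseteq L'$ be the $\OO$-span of $\dv\Aa_{-2}$. It is finitely generated, and by \eqref{eq:Y} it is stable under the $T_j$. By Lemma \ref{lem:linearization}(4) and \eqref{eq:eps}, $\epsilon(Q)$ contains every $\d x^r$. Applying the projector of Lemma \ref{lem:flat} to preimages, we find horizontal elements $\omega^r\in Q$ with $\epsilon(\omega^r)=\d x^r$.

Let $\Rr=\RR[\partial_1,\dots,\partial_n]$, and define $\sigma\colon\Rr^n\to L'$ by $\sigma(A_1,\dots,A_n)=\sum A_r\omega^r$. Its values are horizontal, and $\epsilon\sigma$ is the identity. The horizontal elements of $F$ form the free $\Rr$-module $\Rr^{n^2}$ on the $\dv z^r_i$. Hence $K=F\cap\sigma(\Rr^n)$ is an $\Rr$-submodule of $\Rr^{n^2}$ on which $\epsilon$ is injective, and $\sigma^{-1}(F)=\epsilon(K)$.

Let $N_k'$ be the image of $N_k$ in $L'/F$. It has $g_k$ generators and is stable under the $T_j$. By Lemma \ref{lem:flat}, its horizontal elements form a real vector space of dimension at most $g_k$. By Lemma \ref{lem:linearization}(3), $\sigma$ maps $\Rr^n_{\leq k+2}$ into this space, with kernel $\Rr^n_{\leq k+2}\cap\epsilon(K)$. By \eqref{eq:eps}, Lemma \ref{lem:constant} applies. With $r=k+2$ it gives alternative (1).
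\end{proof}

\appendix

\section{Modules over rings of differential operators}\label{app}

We keep the notation $\OO$, $\KK$, $\DD$ and $\Rr$ of Section \ref{sec:lower}. The first two lemmas are classical.

\subsection{Flat connections}

\begin{lemma}[{\cite[Proposition 8.9]{Katz}}]\label{lem:flat}
Let $Q$ be a finitely generated $\OO$-module with commuting operators $T_1,\dots,T_n$ such that $T_j(hv)=(\partial_jh)v+hT_jv$. Then $\sum_I\frac{(-x)^I}{I!}T^I$ converges to a projector onto the space $Q^T$ of \textbf{horizontal} elements, those killed by all the $T_j$. Moreover, $Q\cong\OO\otimes_\RR Q^T$.
\end{lemma}

\subsection{Dimension and growth}
We use the following standard facts \cite[Chapters 1 and 2]{Bjork}. The rings $\DD$ and $\DD_\KK$ are left and right Noetherian domains. So they satisfy the Ore conditions, and the torsion elements of a module form a submodule. A finitely generated $\DD_\KK$-module $N$ has a good filtration, that is, one for which $\operatorname{gr}N$ is finitely generated over $S=\operatorname{gr}\DD_\KK=\KK[\zeta_1,\dots,\zeta_n]$. The $\KK$-dimension of its $r$-th step is eventually a polynomial in $r$. Its degree $d(N)$, the \textbf{dimension} of $N$, is the Krull dimension of $\operatorname{gr}N$ and does not depend on the filtration. In a short exact sequence, the dimension of the middle term is the maximum of the other two. The module $N$ is torsion if and only if $d(N)<n$. The same facts hold for $\DD'=\KK[\partial_2,\dots,\partial_n]$, with $n-1$ in place of $n$.

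\begin{lemma}\label{lem:ext}
If $d(N)\leq n-2$, then $\Ext^1_{\DD_\KK}(N,\DD_\KK)=0$.
\end{lemma}

\begin{proof}
Take a filtered free resolution of $N$ whose associated graded complex resolves $\operatorname{gr}N$, and apply $\Hom(-,\DD_\KK)$. The result is a filtered complex whose associated graded complex computes $\Ext_S^\bullet(\operatorname{gr}N,S)$. This vanishes in degrees below the codimension $n-d(N)$, and in particular in degree one. The filtrations are exhaustive and bounded below, so the filtered complex is exact in degree one too.
\end{proof}

The count of monomials in the next proof is an elementary case of Macaulay's estimates \cite{Macaulay}.

\begin{lemma}\label{lem:growth}
Let $n\geq2$, and let $N$ be a finitely generated $\DD_\KK$-module with no nonzero submodule of dimension at most $n-2$. If $v_1,\dots,v_s\in N$ are $\KK$-independent and $s\leq n$, then
\[
\dim_\KK\sum_{j=1}^s(\DD_\KK)_{\leq r}\,v_j\ \geq\ \sum_{j=1}^s\binom{r+n-j}{r}=\binom{r+n}{r+1}-\binom{r+n-s}{r+1}.
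\]
\end{lemma}

\begin{proof}
Give the torsion submodule $N_{\mathrm{tor}}$ a good filtration. A nonzero homogeneous polynomial kills $\operatorname{gr}N_{\mathrm{tor}}$. After a real linear change of coordinates, we may assume that it is monic in $\zeta_1$. Then $\operatorname{gr}N_{\mathrm{tor}}$ is finitely generated over $\KK[\zeta_2,\dots,\zeta_n]$.

Let $N_1\subseteq N_{\mathrm{tor}}$ be the $\DD'$-torsion submodule of $N$. If $Av=0$ with $0\neq A\in\DD'$, then $A\partial_1v=[A,\partial_1]v\in N_1$, since $[A,\partial_1]\in\DD'$. So $\partial_1v\in N_1$, and $N_1$ is a $\DD_\KK$-submodule. Its induced filtration is good over both rings. As $N_1$ is $\DD'$-torsion, $d(N_1)\leq n-2$, and so $N_1=0$.

Thus $\sum\DD'v_j$ is a torsion-free $\DD'$-module. It embeds in a vector space over the skew field of fractions of $\DD'$ and, after clearing denominators on the right, in a free $\DD'$-module. Order the monomials of this free module by degree, then lexicographically, then by basis vector. After a $\KK$-linear change of the $v_j$, their leading monomials satisfy $\mu_1>\dots>\mu_s$. The leading monomial of $\partial^Iv_j$ is $\partial^I\mu_j$.

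Fix $j$. For $i<j$, the monomial $\mu_i$ does not divide $\mu_j$. So either they involve different basis vectors, or one of $\partial_2,\dots,\partial_n$ has a larger exponent in $\mu_i$ than in $\mu_j$. In the second case, discard one such variable. At least $n-j$ variables remain. If $\partial^I$ involves only these, then $\partial^I\mu_j$ is not a multiple of any $\mu_i$ with $i<j$. There are at least $\binom{r+n-j}{r}$ such $I$ with $|I|\leq r$. As $j$ varies, the elements $\partial^Iv_j$ obtained this way have distinct leading monomials, so they are independent.
\end{proof}

\subsection{Constant coefficients}
Let $\mathfrak m\subset\Rr$ be the ideal generated by $\partial_1,\dots,\partial_n$, and let $\Rr_d$ be the homogeneous part of degree $d$.

\begin{lemma}\label{lem:constant}
Let $\epsilon\colon\Rr^q\to\Rr^n$ be an $\Rr$-linear map with image in $\mathfrak m\Rr^n$, and let $K\subseteq\Rr^q$ be a submodule on which $\epsilon$ is injective. Then $\epsilon(K)\cap\Rr^n_{\leq r}$ has codimension at least $n\binom{r+n-1}{r}$ in $\Rr^n_{\leq r}$.
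\end{lemma}

\begin{proof}
The map $\epsilon$ sends $\mathfrak m^r\Rr^q$ into $\mathfrak m^{r+1}\Rr^n$, which meets $\Rr^n_{\leq r}$ trivially. So the inverse of $\epsilon|_K$ embeds $\epsilon(K)\cap\Rr^n_{\leq r}$ in $K/(K\cap\mathfrak m^r\Rr^q)$. This quotient has dimension $\sum_{d<r}\dim K'_d$, where $K'\subseteq\Rr^q$ is the graded submodule spanned by the lowest-degree parts of the elements of $K$.

The module $K$ has rank at most $n$. So all minors of size $n+1$ formed from elements of $K$ vanish, and hence so do those formed from their lowest-degree parts. Thus $K'$ has rank at most $n$, and some projection onto at most $n$ coordinates is injective on it. It follows that $\dim K'_d\leq n\dim\Rr_d$. The codimension is therefore at least $n\dim\Rr_r=n\binom{r+n-1}{r}$.
\end{proof}

\end{document}
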